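# Conserved Quantities and Entropy in BCEA Theory: Arbitrary Metrics and Regular Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** BCEA theory couples $(2+1)$-dimensional gravity to topological matter. Its known BTZ solution has mass and angular momentum exchanged, and its entropy is measured by the inner horizon. We show that the field equations put no local restriction on the metric. We then determine all the values that mass and angular momentum can take on any family of stationary axisymmetric black hole metrics. On the exterior region they are arbitrary functions of the parameters. They come from solutions which are smooth on the whole horizon if and only if they obey the first law with the Bekenstein-Hawking entropy.

A smooth BTZ solution is given in closed form. Its conserved quantities are those of Einstein gravity, and it separates the Kosmann lift from the gauge lift. All these results carry over to the purely metric BCG theory.

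## 1. Introduction

This paper takes up the analysis by Fatibene, Ferraris, Francaviglia and Raiteri [1] of BCEA theory, the model of gravity with topological matter introduced by Carlip and Gegenberg [2]. We begin with the results to be compared with ours.

The BTZ metric [3], with horizon radii $r_+>|r_-|$, can be written as

$$g=l^2\left(-\sinh^2\!\rho\;d\tau^2+d\rho^2+\cosh^2\!\rho\;d\vartheta^2\right)\tag{1.1}$$

where $\phi$ has period $2\pi$ and

$$\cosh^2\!\rho=\frac{r^2-r_-^2}{r_+^2-r_-^2},\qquad \tau=\frac{r_+t}{l^2}-\frac{r_-\phi}{l},\qquad \vartheta=\frac{r_+\phi}{l}-\frac{r_-t}{l^2}.\tag{1.2}$$

Its usual parameters, surface gravity and angular velocity are

$$\mu=\frac{r_+^2+r_-^2}{l^2},\qquad J=\frac{2r_+r_-}{l},\qquad \kappa=\frac{r_+^2-r_-^2}{l^2r_+},\qquad \Omega=\frac{r_-}{l\,r_+}.$$

Let $\mathcal U$ be the superpotential of a Lagrangian and $\mathbb F$ its Poincaré-Cartan morphism, that is, the boundary term of its first variation. Along a family of solutions, the quantity associated with a vector field $\xi$ varies by [1, 4]

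$$\delta Q[\xi]=\oint\mathcal K,\qquad \mathcal K=\delta\mathcal U-i_\xi\mathbb F.\tag{1.3}$$

With $T=\kappa/2\pi$, mass, angular momentum and entropy are defined up to constants by

$$\delta\mathcal M=\delta Q[\partial_t],\qquad \delta\mathcal J=-\delta Q[\partial_\phi],\qquad T\,\delta\mathcal S=\delta\mathcal M-\Omega\,\delta\mathcal J.\tag{1.4}$$

Einstein gravity, with $\alpha=1/16\pi G$, gives

$$\mathcal M=2\pi\alpha\,\mu,\qquad \mathcal J=2\pi\alpha\,J,\qquad \mathcal S=8\pi^2\alpha\,r_+.\tag{1.5}$$

Carlip, Gegenberg and Mann [5] found a BCEA solution with the same metric, for which

$$\mathcal M=2\pi\alpha\,J/l,\qquad \mathcal J=2\pi\alpha\,l\mu,\qquad \mathcal S=8\pi^2\alpha\,r_-.\tag{1.6}$$

In [1] these values were derived globally, with either of two lifts of $\xi$ to the structure bundle (the Kosmann lift and the gauge lift). They were derived again in the equivalent metric theory, called BCG. The authors asked for solutions on which the two lifts disagree, and for the behaviour of conserved quantities under the Legendre transformation leading to BCG theory.

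The later literature on the model classifies its holonomies [6] and quotes (1.6) as its BTZ charges [7]. The same values occur in parity-odd gravity [8]. For general frame theories, the role of the Kosmann lift in the first law has been clarified in [9, 10, 11]. A horizon-regular form of a BTZ solution was recently built in a different Chern-Simons theory [12]. As far as we know, it has not been determined which metrics and which charges BCEA theory allows.

We address both problems. Section 4 shows that every Lorentzian metric is locally a BCEA metric, and that this holds on arbitrarily large compact sets in a wide class of spacetimes. Section 5 gives a smooth BTZ solution with the values (1.5). Section 6 contains the main result, which characterizes the possible functions $\mathcal M$ and $\mathcal J$ for every family of stationary axisymmetric black holes. The two questions of [1] are answered, for this theory, in Sections 5 and 7.

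## 2. BCEA theories

The fields are an $SO(2,1)$-connection $A$, an invertible coframe $e$, and two matter $1$-forms $b$, $c$ with values in the same vector bundle as $e$. We write internal vectors in a null basis, $X=(X^+,X^0,X^-)$, with

$$X\cdot Y=X^0Y^0+X^+Y^-+X^-Y^+,$$

$$[X,Y]=\left(X^0Y^+-X^+Y^0,\;\;X^+Y^--X^-Y^+,\;\;X^-Y^0-X^0Y^-\right).\tag{2.1}$$

The vector $h=(0,1,0)$ generates boosts: $[h,X]^\pm=\pm X^\pm$. The metric is $g=(e^0)^2+2e^+e^-$ and the volume form is $e^0\wedge e^+\wedge e^-$. Wedge products are understood when forms are paired or bracketed.

Set $D=d+[A,\,\cdot\,]$ and $F=dA+\frac12[A,A]$. The Lagrangian is

$$L=2\alpha\,(e\cdot F+b\cdot Dc).\tag{2.2}$$

This is the Lagrangian of [1] up to constant rescalings of the fields. When $A$ is the spin connection, its first term is $\alpha$ times the scalar curvature times the volume form. The field equations are

$$F=0,\qquad Db=0,\qquad Dc=0,\qquad De+[b,c]=0.\tag{2.3}$$

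An infinitesimal automorphism $\Xi$ of the structure bundle is specified by its projection $\xi$ and by its vertical part $\lambda$ with respect to $A$. It acts by

$$\pounds_\Xi A=i_\xi F+D\lambda,\qquad \pounds_\Xi e=L_\xi e-[\lambda-i_\xi A,\,e],\tag{2.4}$$

where $L_\xi$ is the ordinary Lie derivative of the components. It acts on $b$ and $c$ as on $e$. On shell we have $L=0$ and $\mathbb F[\pounds_\Xi]=d\,\mathcal U$, with

$$\mathbb F=-2\alpha\,(e\cdot\delta A+b\cdot\delta c),\qquad \mathcal U=2\alpha\,(\lambda\cdot e+i_\xi c\cdot b).$$

The generator $\Xi$ is held fixed in (1.3), so that $\delta\lambda=i_\xi\delta A$. Hence

$$\mathcal K=2\alpha\left(\lambda\cdot\delta e+i_\xi e\cdot\delta A+i_\xi b\cdot\delta c+i_\xi c\cdot\delta b\right).\tag{2.5}$$

The Chern-Simons form of the theory [2, 6] makes the properties of (2.5) transparent. Take commuting symbols with $\epsilon_1^2=\epsilon_2^2=0$, and put

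$$\mathcal A=A+\epsilon_1b+\epsilon_2c+\epsilon_1\epsilon_2\,e,\qquad \Lambda=\lambda+\epsilon_1i_\xi b+\epsilon_2i_\xi c+\epsilon_1\epsilon_2\,i_\xi e.\tag{2.6}$$

Let $\mathcal D=d+[\mathcal A,\,\cdot\,]$, and let $\langle X,Y\rangle$ be the coefficient of $\epsilon_1\epsilon_2$ in $X\cdot Y$. Equations (2.3) say that $\mathcal A$ is flat. On shell,

$$\mathcal D\,\delta\mathcal A=0,\qquad \pounds_\Xi\mathcal A=\mathcal D\Lambda,\qquad \mathcal K=2\alpha\,\langle\Lambda,\delta\mathcal A\rangle.\tag{2.7}$$

Suppose that $\Xi$ preserves the solution, so that $\mathcal D\Lambda=0$. Then $\mathcal K$ is closed, and $\delta Q$ may be computed on any circle homologous to the one at infinity. Moreover, adding a Lie derivative $\mathcal D\Lambda'$ to $\delta\mathcal A$ changes $\mathcal K$ by the exact form $2\alpha\,d\langle\Lambda,\Lambda'\rangle$. Thus $\delta Q$ does not depend on the coordinates or trivializations used to compare different members of a family.

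## 3. Kosmann lift and bifurcate horizons

If $\xi$ is a Killing vector, then $L_\xi e$ is an infinitesimal Lorentz rotation of $e$. By (2.4) there is exactly one $\lambda$ for which $\pounds_\Xi e=0$, and this is the Kosmann lift. We call a solution *$\xi$-invariant* if this lift also preserves $A$, $b$ and $c$. The gauge lift of [1] is the choice $\lambda=0$. Unless stated otherwise, $\delta Q$ refers to the Kosmann lift.

Consider a smooth family of solutions, each invariant under a Killing vector $\xi$ that vanishes on a common bifurcation circle $\mathcal B$. The following argument is that of Jacobson and Mohd [9], applied to (2.5).

On $\mathcal B$ the tensor $\nabla\xi$ is $\kappa$ times the unit boost of the normal plane. The condition $\pounds_\Xi e=0$ reads $e(\nabla_Y\xi)=[\lambda,e(Y)]$ there. It follows that

$$\lambda=\kappa\,e(\mathsf t)\quad\text{on }\mathcal B,\tag{3.1}$$

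where $\mathsf t$ is the unit tangent to $\mathcal B$, pointing towards increasing $\phi$ in the coordinates of Section 6. Only the first term of (2.5) survives on $\mathcal B$, and the pull-back of $e(\mathsf t)\cdot\delta e$ is the variation of the line element. Writing $|\mathcal B|$ for the length, we find

$$\delta Q[\xi]=2\alpha\kappa\;\delta|\mathcal B|,\qquad\text{that is,}\qquad \mathcal S=4\pi\alpha\,|\mathcal B|.\tag{3.2}$$

Invariance gives $D\lambda=0$, so (3.1) implies $\lambda\cdot\lambda=\kappa^2$ everywhere. On a solution which is smooth at $\mathcal B$, the Kosmann and gauge lifts of the horizon generator therefore differ at every point.

The solution of [5] escapes (3.2) because it is singular. In an orthonormal basis ordered as $(-,+,+)$, and up to the normalization of $b$, it has $A=0$ and

$$e=l\,(\sinh\rho\,d\tau,\;d\rho,\;\cosh\rho\,d\vartheta),\qquad b=l\,(-d\vartheta,\;-\exp(\rho)\,d\rho,\;d\tau).$$

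The scalar

$$g^{\mu\nu}\,b_\mu\cdot b_\nu=\exp(2\rho)-\frac1{\cosh^2\!\rho}-\frac1{\sinh^2\!\rho}$$

diverges at the horizon, so no change of frame or coordinates can make the solution smooth there. Since $A=0$ and $e$ is independent of $t$ and $\phi$, the Kosmann lift has $\lambda=0$. This explains the agreement of the two lifts observed in [1].

## 4. Metrics allowed by BCEA theories

For $A=0$ and $b^+=0$, equations (2.3) require $b$ and $c$ to be closed and

$$de^+=c^+\wedge b^0,\qquad de^0=b^-\wedge c^+,\qquad de^-=b^0\wedge c^--b^-\wedge c^0.$$

Suppose that a null coframe satisfies

$$de^+=dz\wedge d\psi,\qquad de^0=dy\wedge dz,\qquad de^-=d\gamma_1\wedge d\psi+d\gamma_2\wedge dy\tag{4.1}$$

for some functions $z,\psi,y,\gamma_1,\gamma_2$ with single-valued differentials. Substitution shows that, for every constant $j$, it is completed to a solution by

$$A=0,\qquad b=(0,\;d\psi,\;dy),\qquad c=(dz,\;\;d\gamma_2+j\,d\psi,\;\;-d\gamma_1-j\,dy).\tag{4.2}$$

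The orientation of the coframe is immaterial here, since $(e,b)\mapsto(-e,-b)$ preserves (2.3).

As a first application, take a metric in Bondi gauge, $g=r^2d\phi^2+2\,dv\,\theta$. Here $\theta$ is any $1$-form for which $g$ is nondegenerate, and $v$ ranges over an interval. Choose $e=(dv,\,r\,d\phi,\,\theta)$, $z=\psi=r$ and $y=-\phi$. With $q=\int_{v_0}^v\theta(\partial_v)\,dv$ we can write $\theta=dq+\gamma_1\,d\psi+\gamma_2\,dy$. Then (4.1) holds on the whole Bondi chart.

For general metrics we need a standard fact about transport equations (compare [13]).

*Let $X$ be a vector field near a compact set $K$, and suppose that $Xw>0$ for some function $w$. Then for every smooth $f$ the equation $Xq=f$ has a smooth solution near $K$.*

Indeed, on $K$ the function $w$ is bounded and $Xw$ has a positive lower bound. Each point of $K$ therefore lies on an embedded integral arc with both ends outside $K$. Thicken these arcs to flow boxes whose ends miss $K$, and select finitely many that cover $K$. By a partition of unity we may assume that $f$ is supported in one box. Now integrate $f$ along the flow, and cut the result off near the far end of the box.

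Let now $g$ be any smooth Lorentzian metric and $K$ a compact set. Assume that near $K$ there is a local diffeomorphism $(z,u,w)$ into $\mathbb R^3$ with $dz$ timelike. After a translation, $z\ge0$ on $K$.

Let $\mathsf t$ be the unit spacelike field along $\partial_w$, and solve $\mathsf t s=1$ near $K$. Two null vectors orthogonal to $\mathsf t$ satisfy $\mathsf n z=1$, and we let $\mathsf n$ be the one with the larger value of $\mathsf nu$. For constants $C_1$, $C_2$ define

$$\tilde u=u+\tfrac12C_2z^2,\qquad \tilde s=s-u\exp(C_1z),\qquad \psi=\mathsf n\tilde u,\qquad y=-\mathsf n\tilde s,$$

$$e^+=d\tilde u-\psi\,dz,\qquad e^0=d\tilde s+y\,dz.$$

The first two equations in (4.1) hold by construction. The kernel of $e^+$ is spanned by $\mathsf n$ and $\mathsf t$, while $e^0(\mathsf n)=0$ and $e^0(\mathsf t)=1$. Hence $g-(e^0)^2$ vanishes on $\ker e^+$, and so it equals $2e^+e^-$ for a unique smooth $1$-form $e^-$. The three forms are independent because $g$ is nondegenerate.

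It remains to choose the constants. We have

$$\partial_uy=\exp(C_1z)\,\big(C_1+\partial_u(\mathsf nu)\big)-\partial_u(\mathsf ns),$$

which is positive on $K$ when $C_1$ is large. Fix such a $C_1$. Since $\psi=\mathsf nu+C_2z$,

$$d\psi\wedge dy\wedge dw=C_2\,\partial_uy\;dz\wedge du\wedge dw+d(\mathsf nu)\wedge dy\wedge dw,$$

and this has no zeros on $K$ when $C_2$ is large.

Let $X$ be defined by $X\psi=Xy=0$ and $Xw=1$, and solve $Xq=e^-(X)$ near $K$. The form $e^--dq$ annihilates $X$, so it equals $\gamma_1d\psi+\gamma_2dy$ for some smooth $\gamma_1,\gamma_2$. This gives the third equation in (4.1).

The assumption on $K$ is met by small balls in any spacetime. It is also met by every compact set in a globally hyperbolic spacetime whose Cauchy surface $\Sigma$ is connected, orientable and non-compact. Such a spacetime is $\mathbb R\times\Sigma$, with a first coordinate $z$ of timelike gradient [14]. Moreover $\Sigma$ admits an immersion $(u,w)$ into the plane, because every open Riemann surface has a holomorphic function without critical points [15]. We have proved the following.

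**Result A.** *Every smooth Lorentzian $3$-metric is, near each point, the metric of a smooth BCEA solution. The same holds near every compact subset of a globally hyperbolic spacetime with a connected, orientable, non-compact Cauchy surface. It holds on the whole chart for every metric in Bondi gauge.*

We remark that some topological hypothesis is needed. Near a spacelike $2$-sphere, a flat connection would provide a global orthonormal frame. Projecting one of its spacelike vectors would give a tangent field on the sphere without zeros.

## 5. A regular BTZ solution

On $\mathbb R^3$, with coordinates $(\sigma,X^+,X^-)$, consider the fields

$$A=0,\qquad e=\left(dX^++X^+d\sigma,\;\;l\,d\sigma,\;\;dX^-+X^-d\sigma\right),$$

$$b=(0,\;d\sigma,\;0),\qquad c=(dX^+,\;0,\;-dX^-).\tag{5.1}$$

They solve (2.3), since $de^\pm=dX^\pm\wedge d\sigma=-[b,c]^\pm$ and $de^0=[b,c]^0=0$. The metric is that of the Poincaré patch of anti-de Sitter space. The substitution

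$$\sigma=\vartheta-\ln\cosh\rho,\qquad X^\pm=\frac l{\sqrt2}\,\sinh\rho\,\exp(\pm\tau)$$

gives

$$e^0=l\,(d\vartheta-\tanh\rho\,d\rho),\qquad e^\pm=\frac l{\sqrt2}\exp(\pm\tau)\left(\frac{d\rho}{\cosh\rho}+\sinh\rho\,(d\vartheta\pm d\tau)\right),$$

and $(e^0)^2+2e^+e^-$ is exactly (1.1).

The identification $\phi\sim\phi+2\pi$ becomes

$$\sigma\mapsto\sigma+2\pi r_+/l,\qquad X^\pm\mapsto\exp(\mp2\pi r_-/l)\,X^\pm.$$

It acts freely and properly, and it changes the fields (5.1) by a constant boost. They therefore descend to the quotient, with the structure bundle glued by that boost. The solution is smooth on the whole region $r>|r_-|$, where $1+2X^+X^-/l^2>0$. This region includes the bifurcation circle $X^\pm=0$.

To compute (2.5), remove the factors $\exp(\pm\tau)$ by a local boost. Then $A=h\,d\tau$, and all components are independent of $t$ and $\phi$. For a constant combination $\xi$ of $\partial_t$ and $\partial_\phi$, the Kosmann lift has $\lambda=\xi(\tau)\,h$ and preserves all the fields. The matter terms in (2.5) vanish because $b$ is parallel to $h$ and $c$ is orthogonal to it. We are left with

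$$\delta Q[\xi]=2\alpha l\oint\big(\xi(\tau)\,\delta d\sigma+\xi(\sigma)\,\delta d\tau\big)=4\pi\alpha\,\big(\xi(\tau)\,\delta r_+-\xi(\vartheta)\,\delta r_-\big).\tag{5.2}$$

Using (1.2),

$$\delta Q[\partial_t]=2\pi\alpha\,\delta\mu,\qquad \delta Q[\partial_\phi]=-2\pi\alpha\,\delta J,\qquad \delta Q[\partial_t+\Omega\,\partial_\phi]=4\pi\alpha\kappa\,\delta r_+.$$

For the gauge lift, in the same trivialization, the first term of (5.2) is absent. The horizon generator then has zero charge. The expression for $\partial_\phi$ becomes $-4\pi\alpha\,r_+\delta r_-/l$, which is not integrable. If one varies this lift together with $A$, instead of holding it fixed, the angular momentum comes out as zero.

**Result B.** *Every non-extremal BTZ metric is the metric of the BCEA solution (5.1), which is smooth across the bifurcate horizon. The Kosmann lift gives it the mass, angular momentum and entropy (1.5). The gauge lift does not.*

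For $r_-\ne0$ the holonomy of $A$ is a non-trivial boost, whereas it is trivial in [5]. The two solutions thus lie in different holonomy classes of [6], and they are inequivalent even under the full Chern-Simons gauge group.

## 6. Conserved quantities and entropy in BCEA theories

We turn to an arbitrary smooth family of stationary axisymmetric exterior metrics

$$g=N^2(-dt^2+dr_*^2)+R^2(d\phi+N_\phi\,dt)^2.\tag{6.1}$$

The functions $N>0$, $R>0$ and $N_\phi$ depend on $r_*$, which ranges over an interval, and on the parameters of the family. No field equation is imposed on them.

Given constants $k>0$ and $\omega$, set

$$V=\exp k(r_*+t),\qquad U=\exp k(r_*-t),\qquad x=UV,\qquad \varphi=\phi-\omega t.$$

Then

$$g=2H\,dU\,dV+R^2\big(d\varphi+W(U\,dV-V\,dU)\big)^2,\qquad H=\frac{N^2}{2k^2x},\qquad W=\frac{N_\phi+\omega}{2kx}.\tag{6.2}$$

In terms of $\chi=V\partial_V-U\partial_U$ we have

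$$\partial_t=k\chi-\omega\,\partial_\varphi,\qquad \partial_\phi=\partial_\varphi.\tag{6.3}$$

The family has a *bifurcate horizon*, with surface gravity $\kappa$ and angular velocity $\Omega$, if the following holds for $k=\kappa$ and $\omega=\Omega$. The functions $H,R,W$ extend smoothly, in $x$ and in the parameters, to an interval $I$ containing $0$, with $H,R>0$. We call $\{UV\in I\}\times S^1$ the *Kruskal block*, and we put $r_H=R(0)$. For BTZ the block is the region $r>|r_-|$.

We shall solve (4.1) for (6.2) in two cases at once:

- on the exterior $U,V>0$, with any $k>0$, any $\omega$ and any constant $p>0$;
- on the Kruskal block, with $k=\kappa$, $\omega=\Omega$ and $p=r_H$.

In both cases $Z(x)=(1-p/R)/x$ is smooth. The idea is to rotate the coframe until $e^0(\partial_\varphi)$ is the constant $p$.

Start from the null coframe

$$f^+=dV,\qquad f^0=R\big(d\varphi+W(U\,dV-V\,dU)\big),\qquad f^-=H\,dU,$$

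and define

$$m=1+\frac2H\left(1+4p^2W^2+Z^2\right),\qquad n=\frac Zm.$$

Two null rotations, which preserve metric and orientation, give

$$\begin{aligned}e^+&=f^++Vm\,f^0-\tfrac12V^2m^2f^-,\\ e^0&=f^0-Vm\,f^--Un\,e^+,\\ e^-&=f^-+Un\,(f^0-Vm\,f^-)-\tfrac12U^2n^2\,e^+.\end{aligned}\tag{6.4}$$

Use $V\,dU+U\,dV=dx$ and $xmn=1-p/R$, and write $\zeta=mR>0$. The coframe takes the form

$$\begin{aligned}e^+&=V\zeta\,d\varphi+E_1\,dV+VE_2\,dx,\\ e^0&=p\,d\varphi+P\,U\,dV+E_3\,dx,\\ e^-&=UE_4\,d\varphi+E_5\,dU+UE_6\,dx,\end{aligned}\tag{6.5}$$

where all coefficients are smooth functions of $x$. Only $P$ is needed explicitly. Since $E_1=1+2xmRW+\frac12xm^2H$, we find

$$P=2RW+mH-nE_1=2pW+\tfrac12\,mH\left(1+\frac pR\right)-\frac Zm.$$

Our choice of $m$ gives

$$P>1+4p^2W^2+Z^2-2p|W|-|Z|\ge\tfrac12.$$

We may therefore divide by $P$, as well as by $\zeta$. With a prime for $d/dx$, define

$$z=V\zeta,\qquad y=\frac{UP}{\zeta},\qquad \psi=\varphi+\int B\,dx,\qquad B=\frac{E_2-E_1'}{\zeta},$$

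$$\gamma_1=UE_4,\qquad \gamma_2=-\int\frac\zeta P\left(E_6-E_5'-BE_4\right)dx.$$

Then (6.5) becomes

$$\begin{aligned}e^+&=d(VE_1)+z\,d\psi,\\ e^0&=p\,d\varphi+y\,dz+\left(E_3-xP\zeta'/\zeta\right)dx,\\ e^-&=d(UE_5)+\gamma_1\,d\psi-y\,d\gamma_2.\end{aligned}$$

Taking differentials gives (4.1). Hence (4.2) is a solution for every $j$. It is smooth on the whole domain, and it depends smoothly on the parameters.

These fields are independent of $\varphi$. Their components with upper index $+$, $0$, $-$ have weights $1$, $0$, $-1$ under $L_\chi$. The solution is thus invariant under every $\xi=a_1\chi+a_2\partial_\varphi$ with constant coefficients, and the Kosmann lift has $\lambda=a_1h$. We also have $b^0(\xi)=a_2$.

Now let $k,\omega,p,j$ depend smoothly on the parameters. Throughout the family

$$A=0,\qquad e^0(\partial_\phi)=p,\qquad b(\partial_\phi)=h,\qquad c(\partial_\phi)=jh.$$

So (2.5) gives $\mathcal K(\partial_\phi)=2\alpha\,(a_1\,\delta p+a_2\,\delta j)$. Integrating over an orbit of $\partial_\phi$ and using (6.3), we obtain

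$$\delta Q[\partial_t]=4\pi\alpha\,(k\,\delta p-\omega\,\delta j),\qquad \delta Q[\partial_\phi]=4\pi\alpha\,\delta j.\tag{6.6}$$

Let $\mathcal M$ and $\mathcal J$ be prescribed smooth functions of the parameters, and choose $j=-\mathcal J/4\pi\alpha$. This gives the required angular momentum. For the mass we treat the two cases separately.

On the exterior, take $\omega=0$, $p=\exp(\mathcal M/4\pi\alpha)$ and $k=1/p$, in any fixed units. Then (6.6) gives $\delta Q[\partial_t]=\delta\mathcal M$.

On the Kruskal block, (6.6) gives $\delta Q[\partial_t]=4\pi\alpha\kappa\,\delta r_H+\Omega\,\delta\mathcal J$. Conversely, by (3.2) this relation holds for *every* smooth invariant family on the block, whether or not it has the form (4.2). We have reached the main result.

**Result C.** *Let a smooth family of metrics (6.1) be given, and let $\mathcal M$, $\mathcal J$ be any smooth functions of its parameters.*

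*(i) On the exterior there is a smooth family of stationary axisymmetric BCEA solutions with these metrics, with mass $\mathcal M$ and with angular momentum $\mathcal J$.*

*(ii) Suppose that the metrics have a bifurcate horizon. Such a family can be chosen smooth on the whole Kruskal block if and only if*

$$\delta\mathcal M=T\,\delta\!\left(8\pi^2\alpha\,r_H\right)+\Omega\,\delta\mathcal J.$$

Let us apply this to BTZ at fixed $l$. Here $T>0$ and $\Omega\in(-1/l,1/l)$ are global coordinates on the parameter space. Given any smooth function $\mathcal S(r_+,r_-)$, choose $\mathcal G(T,\Omega)$ with $\partial_T\mathcal G=-\mathcal S$, and put

$$\mathcal J=-\partial_\Omega\mathcal G,\qquad \mathcal M=\mathcal G+T\mathcal S+\Omega\mathcal J.$$

These functions satisfy the first law in (1.4). By (i), *every smooth function of $r_+$ and $r_-$ is the entropy of some family of BCEA solutions on the BTZ exterior.* The value $8\pi^2\alpha\,r_-$ is one instance.

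For families that are smooth at the horizon, (ii) fixes $\mathcal S$. It therefore fixes $\mathcal G$ up to a function $f(\Omega)$. The complete list of their charges is

$$\mathcal M=2\pi\alpha\,\mu+f(\Omega)-\Omega f'(\Omega),\qquad \mathcal J=2\pi\alpha\,J-f'(\Omega),\qquad \mathcal S=8\pi^2\alpha\,r_+.$$

If both charges tend to zero in the massless limit $T\to0$ at each fixed $\Omega$, then $f=0$ and only (1.5) remains.

Finally, the Kruskal block in (ii) cannot be replaced by the maximal extension. Suppose that a stationary axisymmetric solution on a connected spacetime were smooth at both the outer and inner bifurcation circles $\mathcal B_\pm$ of a rotating BTZ metric. Let $\xi_\pm=\partial_t+\Omega_\pm\partial_\phi$ be their generators, and let $\Lambda$ be the section (2.6) belonging to $\xi_-$.

Since $\mathcal D\Lambda=0$, all four coefficients of $\Lambda\cdot\Lambda$ are constant. Evaluating them on $\mathcal B_-$ by (3.1) gives $\Lambda\cdot\Lambda=\kappa_-^2\ne0$.

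The Kosmann lift of $\xi_+$ preserves the fields and $\xi_-$, so it preserves $\Lambda$. On $\mathcal B_+$ it acts as a boost with axis $e(\mathsf t)$. Hence on $\mathcal B_+$

$$\Lambda=(\theta_0+\epsilon_1\theta_1+\epsilon_2\theta_2+\epsilon_1\epsilon_2\theta_3)\,e(\mathsf t),\qquad \theta_3=(\Omega_--\Omega_+)\,r_+.$$

The equation $\Lambda\cdot\Lambda=\kappa_-^2$ gives first $\theta_0\ne0$, then $\theta_1=\theta_2=0$, and finally $\theta_3=0$. This is impossible, because $\Omega_-\ne\Omega_+$. Thus *no stationary axisymmetric BCEA solution is smooth at both bifurcation circles of a rotating BTZ black hole.*

## 7. Purely metric BCG theories

The last equation in (2.3) determines $A$ algebraically from $e$, $de$, $b$ and $c$. Substituting the result into (2.2) gives the BCG Lagrangian of [1], which depends only on $g$ and on the tensors $e^{-1}b$ and $e^{-1}c$. The two theories have the same solutions up to local Lorentz rotations, so Result A holds in BCG theory. A solution is $\xi$-invariant exactly when $\xi$ preserves these three tensors.

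The conserved quantities can be compared without the explicit BCG Lagrangian, by a standard cohomological argument (compare [11, 16]). We use Wald's lemma [17]. Consider a locally constructed form, of degree less than the dimension of spacetime, which is linear in an arbitrary section of a vector bundle. If it is closed for every such section, then it is the differential of a locally constructed form.

Regard both Lagrangians as functions of $(e,b,c)$, with $A$ substituted. They coincide, so their Poincaré-Cartan morphisms are boundary terms of the same first variation. By the lemma,

$$\mathbb F_{BCG}-\mathbb F_{BCEA}=dY$$

for a local $1$-form $Y$ linear in the variation.

In either theory, on shell and for every $\Xi$, one has $d\mathcal K=\delta\mathbb F(\delta,\pounds_\Xi)$, where $\delta\mathbb F$ is the antisymmetrized variation of $\mathbb F$ [4, 10]. Consequently

$$\mathcal K_{BCG}-\mathcal K_{BCEA}-\delta Y(\delta,\pounds_\Xi)$$

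is closed for every $\Xi$. It is linear in $\Xi$, so it is exact by the lemma. For the Kosmann lift on a $\xi$-invariant solution, $\pounds_\Xi$ annihilates all fields and the last term vanishes.

**Result D.** *On every $\xi$-invariant solution, the quantity $\delta Q[\xi]$ of BCG theory equals that of BCEA theory computed with the Kosmann lift. In particular, Result C holds in BCG theory, and the solution (5.1) has the values (1.5) there.*

In [1] the Hilbert term of the BCG Lagrangian was shown to contribute (1.5) on the BTZ metric. For the solution (5.1) the matter contributions to mass, angular momentum and entropy therefore all vanish.

## 8. Conclusion and Perspectives

The BCEA field equations do not select the BTZ metric, since locally they allow every metric. Nor does an exterior metric fix the conserved quantities. The exchange (1.6) belongs to one particular matter configuration, which is singular on the horizon.

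Smoothness at the bifurcation circle restores the area law, and the corresponding first law is the only constraint it puts on mass and angular momentum. Smooth black holes also decide between the two lifts of [1]. The Kosmann lift agrees with BCG theory on every invariant solution, while the gauge lift fails already on (5.1).

As in [1, 5], we have treated $g$ as the physical metric, although the larger Chern-Simons gauge group does not preserve it. We have imposed no fall-off conditions on $b$ and $c$, and such conditions could reduce the freedom found in Result C.

Two existence problems remain open. Result A covers all compact subsets of the spacetimes considered there, but we have not shown that a single solution covers the whole spacetime, nor have we treated closed Cauchy surfaces of positive genus. The area law (3.2) does not require axial symmetry, whereas our construction of black holes does.
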